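\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Q}{\mathsf{Q}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[The Dubrovin--Zhang hierarchies of genus one Hurwitz spaces]{The Dubrovin--Zhang hierarchies of genus one Hurwitz spaces and the spin Calogero--Sutherland chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the Dubrovin--Zhang hierarchy of the Frobenius manifold of elliptic functions with poles of arbitrary prescribed orders. This covers the orbit spaces of all Jacobi groups of type $A$, and in particular the Frobenius manifold of the Chazy equation. The Lax operator is a deformed elliptic function whose modulus is one of the fields, and the Poisson pencil comes from a dynamical $r$-matrix. When the poles are simple we obtain closed formulas, and the hierarchy turns out to be that of the infinite hyperbolic Calogero--Sutherland chain with spin.
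\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Every semisimple Frobenius manifold determines an integrable hierarchy of evolutionary PDEs, the Dubrovin--Zhang hierarchy \cite{DZ01,BPS12}, which has the total descendant potential among its tau functions. The definition proceeds genus by genus and gives little information on what the equations are. They have been recognized in a limited number of families. Spaces of polynomials lead to the Gelfand--Dickey hierarchies \cite{DLZ08}, and spaces of Laurent polynomials lead to the extended bigraded Toda hierarchies \cite{CDZ04,Car06,CvdL13}. These Frobenius manifolds are the orbit spaces of the Coxeter groups and of the extended affine Weyl groups of type $A$.

The next family consists of spaces of elliptic functions, that is, of Hurwitz spaces of genus one \cite{Dub96}. It contains the orbit spaces of the Jacobi groups of type $A$ \cite{Ber00}, the first of which is the three-dimensional Frobenius manifold governed by the Chazy equation. The dispersionless hierarchies are Whitham hierarchies and are well understood \cite{Dub92} (see also \cite{Ma26}). The construction of the fully dispersive systems for Jacobi groups is stated as a goal in \cite{Str10}. The closest results we know of are those of Liu, Zhang and Zhong \cite{LZZ26}, who obtain hierarchies for the three-dimensional example as finite group reductions of the hierarchy of the orbifold $\mathbb{P}^1_{2,2,2,2}$, and the work of Milanov \cite{Mil26} on Hirota equations for elliptic orbifold lines.

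In this paper we solve the problem for the genus one Hurwitz spaces with any number of poles of any orders, the primary differential being the holomorphic one. We replace the uniformizing coordinate $z$ by $\eps\partial_x$. The period $\tau$ is one of the fields, and translation by $\tau(x)$ becomes conjugation by $e^{q/\eps}$, where $q_x=\tau$. The Lax operator is a periodic symbol which is invariant under this conjugation and which, at a pole of order $m$, is the $(-m)$-th power of a holomorphic symbol. We construct a Poisson pencil on such operators, compute its dispersion relation, and find that all its central invariants equal $1/24$. By the results of \cite{DLZ06,LWZ21} this identifies the pencil, and the Lax flows, with those of Dubrovin and Zhang (Theorem~\ref{thm:main}).

When the $n$ poles are simple, the Lax operator can be summed in closed form. It is the Lax matrix of infinitely many particles, with positions $q(x+k\eps)/\eps$ and $n$-component spins, interacting through the potential $1/\sinh^2$ (Theorem~\ref{thm:chain}). Thus the spin Calogero--Sutherland system \cite{GH84,KBBT95} plays for elliptic functions the part that the Toda lattice plays for $\mathbb{P}^1$. The modulus of the elliptic curve is the local spacing of the particles.

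Our pencil is given by the Adler map \cite{Adl79} for a dynamical $r$-matrix in the sense of \cite{EV98}. Such pencils were constructed by Feh\'er \cite{Feh21} for spin Sutherland models with finitely many particles, and elliptic dynamical $r$-matrices were obtained from Lagrangian splittings by Enriquez and Felder \cite{EF98}. The main additional difficulty comes from multiple poles. In their presence the Lax operators do not form a Poisson submanifold, and the Dirac reduction involves nonlocal covectors. We show that the reduced brackets are nevertheless local and still form a pencil.

Some questions are left open. We prove that the Miura transformation to the Dubrovin--Zhang variables exists, but we do not compute it. The pencil determines all the flows, but for $n$ of the series of flows, the analogues of the logarithmic flows of the Toda hierarchy, we do not write a Lax form. Jacobi groups of other types are not treated.

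\subsection*{Conventions and notation}
\begin{itemize}
\item We write $\ii=\sqrt{-1}$. The periods of an elliptic curve are $2\pi\ii$ and $\tau$, with $\re\tau>0$.
\item All objects are formal power series in $\eps$. Fields are smooth functions of $x\in\mathbb{R}$, and $\int$ denotes the integral over $\mathbb{R}$.
\item An expression is \emph{local} if each of its coefficients in $\eps$, at the point $x$, depends only on a finite jet at $x$ of its arguments.
\item A functional whose density has noncompact support is used only through its compactly supported variations.
\end{itemize}

\section{Poisson pencils and the Dubrovin--Zhang hierarchy}

This section collects the facts that characterize the Dubrovin--Zhang hierarchy up to a change of dependent variables.

\subsection{Poisson pencils}
Let $U\subset\mathbb{C}^N$ be a small ball with coordinates $w^1,\dots,w^N$. Differential polynomials are polynomials in $w_x,w_{xx},\dots$ with coefficients holomorphic on $U$. We set $\deg\partial_x=1$ and $\deg\eps=-1$. A \emph{Poisson operator} is a matrix differential operator $P=\sum_{k\geq0}\eps^kP^{[k]}$ of total degree one such that
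\[
\{F,G\}=\int\frac{\delta F}{\delta w}\cdot P\,\frac{\delta G}{\delta w}\,dx
\]
is skew-symmetric and satisfies the Jacobi identity. It is enough to test both properties on the functionals $\int\xi\cdot w\,dx$ with $\xi(x)$ of compact support. The flow of a Hamiltonian $H$ is $w_t=-P\,\delta H/\delta w$. If the coefficient $g$ of $\partial_x$ in $P^{[0]}$ is nondegenerate, then it is a flat contravariant metric and it determines $P^{[0]}$.

A \emph{Poisson pencil} is a pair $(P_1,P_2)$ such that $P_2-\nu P_1$ is Poisson for all $\nu\in\mathbb{C}$. We call it \emph{semisimple} if there are coordinates $u^1,\dots,u^N$, with pairwise distinct nonzero values, in which
\[
g_1^{ij}=f^i\delta^{ij},\qquad g_2^{ij}=u^if^i\delta^{ij},\qquad f^i\neq0.
\]
A \emph{Miura transformation} is a change of dependent variables of total degree zero which is invertible at $\eps=0$.

\subsection{Central invariants}
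On constant fields, $\eps P_a$ becomes a matrix of power series $\sigma_a(p)=g_ap+O(p^2)$ in $p=\eps\partial_x$. For a semisimple pencil, the equation $\det(\sigma_2(p)-\nu\sigma_1(p))=0$ has $N$ roots, which are invariant under Miura transformations. They have the form
\begin{equation}\label{eq:central}
\nu_i(p)=u^i+3f^ic_i\,p^2+O(p^3),
\end{equation}
and the functions $c_i$ are the \emph{central invariants} of \cite{DLZ06}; see \cite{LPR18} for this form of the definition.

\begin{prop}[\cite{LZ05,DLZ06}]\label{prop:DLZ}
Two semisimple pencils with the same limit at $\eps=0$ and the same central invariants are related by a Miura transformation which is the identity at $\eps=0$. A flow that is Hamiltonian for both operators of a semisimple pencil is determined by its limit at $\eps=0$.
\end{prop}

\subsection{The Dubrovin--Zhang hierarchy}
Let $U$ be a domain in a semisimple Frobenius manifold, with distinct nonzero canonical coordinates $u^i$ and with flat metric $\eta=\sum_i(du^i)^2/f^i$. The metrics $f^i\delta^{ij}$ and $u^if^i\delta^{ij}$ define a dispersionless pencil, for which the principal hierarchy is bihamiltonian. The Dubrovin--Zhang hierarchy and its pencil are obtained from these by the change of variables defined by the higher genus free energies \cite{DZ01}.

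\begin{prop}[\cite{BPS12,LWZ21}]\label{prop:LWZ}
The flows and both Poisson operators of the Dubrovin--Zhang hierarchy are given by differential polynomials at each order in $\eps$. The flows are bihamiltonian, and all central invariants of the pencil are equal to $1/24$.
\end{prop}

\section{The hierarchy for spaces of elliptic functions}

\subsection{The Frobenius manifold}
Fix positive integers $m_1,\dots,m_n$ with $\sum_\alpha m_\alpha\geq2$, and put $N=\sum_\alpha(m_\alpha+1)$. Let $\mathcal{H}$ be the space of pairs $(\tau,\lambda)$, where $\lambda(z)$ is an elliptic function with periods $2\pi\ii,\tau$ and with poles $s_1,\dots,s_n$ of orders $m_1,\dots,m_n$, taken up to translations of $z$. The function $\lambda$ has $N$ critical points $z_i$. Where they are simple, the critical values $u^i=\lambda(z_i)$ are local coordinates. They are the canonical coordinates of a Frobenius structure with metric
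\begin{equation}\label{eq:metric}
\eta=\sum_{i=1}^N\frac{(du^i)^2}{\lambda''(z_i)},
\end{equation}
which corresponds to the primary differential $dz$ \cite[Lecture 5]{Dub96}. The functions
\begin{equation}\label{eq:densities}
\operatorname*{Res}_{z=s_\alpha}\lambda^{k/m_\alpha}dz,\qquad \int_0^{2\pi\ii}\lambda^kdz,\qquad k\geq1,
\end{equation}
are Hamiltonian densities of the principal hierarchy, up to constant linear combinations \cite{Dub92}, \cite[Lecture 6]{Dub96}. For $n=1$ one obtains the orbit space of the Jacobi group of type $A_{m_1-1}$ \cite{Ber00}.

We work in a small neighbourhood $U$ of a point at which the $u^i$ are distinct and nonzero. In the cylinder $\mathbb{C}/2\pi\ii\mathbb{Z}$ consider the circle $\Gamma=\{\re z=0\}$ and the fundamental annulus $\Sigma=\{0\leq\re z\leq\re\tau\}$. We translate $z$ so that all $s_\alpha$ and $z_i$ lie in the interior of $\Sigma$, and so that $s_n$ is constant on $U$. Choose fixed disjoint closed discs $D_\alpha$ around the poles, lying inside $\Sigma$ and containing no zeros or critical points of $\lambda$. Let $D$ be their union, and let $\Omega$ be the closure of $\Sigma\setminus D$. We write $m$ for the function equal to $m_\alpha$ on $D_\alpha$, and we fix a branch $\kappa=\lambda^{-1/m}$ on $D$. It is holomorphic, and its only zeros are simple zeros at the $s_\alpha$.

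\subsection{Symbols and the \texorpdfstring{$r$}{r}-matrix}
A \emph{symbol} on a compact subset of the cylinder is a series $A=\sum_{k\geq0}\eps^kA_k(x,z)$ whose coefficients are smooth in $x$ and holomorphic in $z$ near that subset. Symbols are multiplied by the rule
\[
AB=\sum_{k\geq0}\frac{\eps^k}{k!}\,\partial_z^kA\cdot\partial_x^kB,
\]
so that $z$ stands for $\eps\partial_x$ and $\Lambda=e^z$ for the shift $x\mapsto x+\eps$.

A symbol on $\Gamma$ is a difference operator $A=\sum_{j\in\mathbb{Z}}A_{[j]}(x)\Lambda^j$. We call $A_{[0]}$ its \emph{mean} and put $\tr A=\int A_{[0]}dx$. Let $\g$ be the algebra of symbols on $\partial D$, and let $\g_+\subset\g$ be the subalgebra of symbols on $D$. For $A,B\in\g$ put
\[
\res_\alpha A=\frac1{2\pi\ii}\oint_{\partial D_\alpha}A\,dz,\qquad \res A=\sum_\alpha\res_\alpha A,\qquad\langle A,B\rangle=\int\res(AB)\,dx.
\]
The residues and the mean of a commutator are total $x$-derivatives. Hence factors can be permuted cyclically under $\int\res$ and $\tr$, provided one of them has compact support in $x$. For a function $f(x)$ we have $\res_\alpha(fA)=\res_\alpha(Af)=f\res_\alpha A$, and likewise for the mean.

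Let $q(x)$ be a primitive of $\tau(x)$. Conjugation by $e^{q/\eps}$ is given by
\[
\T A=e^{-q/\eps}Ae^{q/\eps}=\exp\Big(\sum_{k\geq1}\frac{\eps^k\,\partial_x^k\tau}{(k+1)!}\,\partial_z^{k+1}\Big)A\,\Big|_{z\mapsto z+\tau}.
\]
This is an algebra homomorphism from symbols on $\Gamma+\tau$ to symbols on $\Gamma$. It fixes functions of $x$, and its variation with respect to $q$ is $(\delta\T)A=\eps^{-1}[\T A,\delta q]$. It multiplies $\Lambda^j$ by $\Theta_j=e^{(q(x+j\eps)-q(x))/\eps}$. By Cauchy's theorem,
\begin{equation}\label{eq:cauchy}
\res A=(\T A-A)_{[0]}\qquad\text{for every symbol $A$ on $\Omega$.}
\end{equation}
Each coefficient in $\eps$ of $\Theta_j$ is $e^{j\tau}$ times a polynomial in $j$. Dividing Fourier coefficients by $\Theta_j-1$, we see that
\begin{equation}\label{eq:iso}
\T-1\colon\{\text{symbols on $\Sigma$ of mean zero}\}\longrightarrow\{\text{symbols on $\Gamma$ of mean zero}\}
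\end{equation}
is a bijection with local inverse. The same holds for the plain shift $z\mapsto z+\tau$ in place of $\T$.

\begin{lemma}\label{lem:split}
Every $A\in\g$ has a unique decomposition $A=A_++A_-$ in which $A_+\in\g_+$ and $A_-$ is a symbol on $\Omega$ with
\[
\T A_--A_-=\res A,\qquad (A_-)_{[0]}=-\tfrac12\res A.
\]
The decomposition is local and commutes with $[f,\cdot\,]$ for every function $f(x)$. Moreover, for $A,B,A_i\in\g$, with one argument of compact support in each formula,
\begin{align}
&\langle A_+,B_+\rangle=\langle A_-,B_-\rangle=0,\label{eq:isotropic}\\
&\langle A_{1-},[A_{2-},A_{3-}]\rangle=\sum_{\mathrm{cyc}}\tr\big((\res A_1)\,[A_{2-},A_{3-}]\big),\label{eq:cubic}\\
&\langle A,\delta(B_-)\rangle=-\eps^{-1}\tr\big(\delta q\,[A_-,B_-]\big),\label{eq:dynamical}
\end{align}
where in the last line $q$ varies and $B$ is fixed.
\end{lemma}

\begin{proof}
The Cauchy integral $\rho(z)=\frac1{2\pi\ii}\oint_{\partial D}A(\zeta)(e^{z-\zeta}-1)^{-1}d\zeta$ is a symbol on $\Omega$ with $A-\rho\in\g_+$. By \eqref{eq:cauchy}, $\T\rho-\rho-\res A$ has mean zero. So by \eqref{eq:iso} there is a unique symbol on $\Sigma$ whose sum with $\rho$ has the two properties required of $A_-$. Uniqueness gives $[f,A]_-=[f,A_-]$.

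Let $a=\res A$ and $b=\res B$. By \eqref{eq:cauchy}, $\res(A_-B_-)$ is the mean of $aB_-+A_-b+ab$, which is zero. Clearly $\res(A_+B_+)=0$. This proves \eqref{eq:isotropic}. Applying \eqref{eq:cauchy} to $A_{1-}[A_{2-},A_{3-}]$ gives \eqref{eq:cubic}, because functions of $x$ commute with each other.

Finally, $C=\delta(B_-)=-\delta(B_+)$ is a symbol on $\Sigma$ of mean zero with $\T C-C=\eps^{-1}[\delta q,B_-]$. Therefore
\[
\langle A,C\rangle=\langle A_-,C\rangle=\tr\big((A_-+a)\,\T C-A_-C\big)=\eps^{-1}\tr\big(A_-[\delta q,B_-]\big),
\]
which is \eqref{eq:dynamical}.
\end{proof}

We write $\g_-$ for the space of all $A_-$, so that $\g=\g_+\oplus\g_-$. The $r$-matrix is $RA=\frac12(A_+-A_-)$. It is skew-symmetric by \eqref{eq:isotropic}. The $j$-th Fourier coefficients of $A_-$ on $\Gamma+\tau$ and on $\Gamma$ differ by $\res(A\Lambda^{-j})$. Hence on $\Gamma$ we have
\begin{equation}\label{eq:explicit}
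A_-=-\frac12\res A+\sum_{j\neq0}\frac{\res(A\Lambda^{-j})}{\Theta_j^{-1}-1}\,\Lambda^j.
\end{equation}

\subsection{The Lax operator}
If the leading term of $L\in\g$ is close to $\lambda$, there is a unique $M\in\g$ with leading term close to $\kappa$ such that $L=M^{-m}$. Put
\[
\Q(A)=\sum_{i=0}^{m-1}M^iAM^{m-1-i}.
\]
This operator is self-adjoint and commutes with left and right multiplication by $M$. It is invertible on $\g$, since its leading term is multiplication by a nonvanishing function. We have
\begin{equation}\label{eq:Q}
\delta L=-L\,\Q(\delta M)\,L,\qquad [M^m,A]=[M,\Q(A)].
\end{equation}

A \emph{Lax operator} is a symbol $L=\lambda+\sum_{k\geq1}\eps^kL_k$ on $\Omega$, where $L_k$ is a differential polynomial of degree $k$ in the fields $u(x)\in U$ with coefficients depending on $z$, such that
\begin{equation}\label{eq:lax}
\T L=L,\qquad M\in\g_+.
\end{equation}
By the second condition, $L$ extends meromorphically to $\Sigma$, with poles only at the $s_\alpha$.

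\begin{prop}\label{prop:existence}
There is a unique Lax operator such that every $L_k$, $k\geq1$, has mean zero and has no terms $(z-s_\alpha)^{-j}$ with $1\leq j\leq m_\alpha+1$ in its Laurent expansions.
\end{prop}

\begin{proof}
Suppose that $L_1,\dots,L_{k-1}$ have been found, so that $M$ is known and holomorphic modulo $\eps^k$. Let $\rho$ be the coefficient of $\eps^k$ in the $(-m)$-th power of this truncation of $M$. It is meromorphic on $D$, with poles at the $s_\alpha$. The next coefficient of $M$ is $-\kappa^{m+1}(L_k-\rho)/m$. It is holomorphic exactly when $L_k-\rho$ is meromorphic on $D$ with poles only at the $s_\alpha$, of order at most $m_\alpha+1$. Together with the normalization, this prescribes the polar parts of $L_k$, and they have no residues.

The condition $\T L=L$ prescribes $L_k(z+\tau)-L_k(z)$ near $\Gamma$. The prescribed function is the $z$-derivative of a periodic function, so it has mean zero. Take a rational function of $e^z$ with the required polar parts. By \eqref{eq:cauchy} and \eqref{eq:iso} for the plain shift, there is a unique function holomorphic on $\Sigma$ whose addition gives the required difference and mean zero.
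\end{proof}

From now on $L$ may be any Lax operator. We write $L'(\dot u)$ for its variation along $\dot u(x)$. A \emph{gauge transformation} is a variation $\dot L=\eps^{-1}[f,L]$, $\dot q=0$, where $f$ is a function of $x$. Its leading term $-f_x\lambda_z$ is a translation of $z$. We call a pair $(\dot q,\dot L)$ \emph{tangent} if it satisfies the linearization of \eqref{eq:lax}, that is, if $\dot L$ is a symbol on $\Omega$ and
\begin{equation}\label{eq:tangent}
\T\dot L-\dot L=\eps^{-1}[\dot q,L],\qquad \dot L\in L\,\Q(\g_+)\,L.
\end{equation}

\begin{lemma}\label{lem:tangent}
For a tangent pair there are $\dot u$ and $f$ such that $\dot L=L'(\dot u)+\eps^{-1}[f,L]$ and $\dot q_x$ is the variation of $\tau$ along $\dot u$. The functions $\dot u$ and $f_x$ are unique and depend locally on $(\dot q_x,\dot L)$.
\end{lemma}

\begin{proof}
Let $(\dot\tau,\dot\lambda)$ be the lowest order term of $(\dot q_x,\dot L)$. For each $x$, the function $\dot\lambda$ has poles of order at most $m_\alpha+1$ and satisfies $\dot\lambda(z+\tau)-\dot\lambda(z)=-\dot\tau\lambda_z$. By Riemann--Roch such pairs form a space of dimension at most $N+1$. It contains the tangent space of $U$ and the pair $(0,\lambda_z)$. These are independent, because $\dot u^i=\dot\lambda(z_i)$, so they span it. Subtract the corresponding variation $L'(\dot u)+\eps^{-1}[f,L]$, which is tangent, and repeat.
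\end{proof}

We need coordinates that make sense for an arbitrary $L\in\g$. Suppose that a tangent vector to $U$ annihilates $\res_1\kappa^{-k}$ for all $k\geq1$. Then $\oint\kappa^{-k-1}\dot\kappa\,dz=0$ for all $k\geq1$, so $\dot\kappa$ is a constant multiple of $\kappa_z$. Hence $\dot\lambda$ is a multiple of $\lambda_z$ and the vector is zero. After shrinking $U$ we can therefore choose $k_1,\dots,k_N\geq1$ such that
\begin{equation}\label{eq:w}
w^a=\res_1M^{-k_a},\qquad a=1,\dots,N,
\end{equation}
is a Miura transformation of the fields $u$. The $w^a$ are gauge invariant.

\subsection{The Adler map}\label{sec:adler}
In this subsection $q$ and $L\in\g$ are independent, and \eqref{eq:lax} is not imposed. For $\nu\in\mathbb{C}$ write $L_\nu=L-\nu$. For $X\in\g$ define $V^\nu(X)=V_2(X)-\nu V_1(X)$ by any of the three equal expressions
\begin{align}
\eps V^\nu(X)&=R(L_\nu X)\,L_\nu-L_\nu\,R(XL_\nu)\label{eq:V}\\
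&=[(L_\nu X)_+,L]+L_\nu[L,X]_+\label{eq:Vplus}\\
&=[L,(L_\nu X)_-]-L_\nu[L,X]_-.\label{eq:Vminus}
\end{align}
The last two show that the right-hand side is divisible by $\eps$. We denote by $\partial_X^\nu$ the derivative in the direction
\begin{equation}\label{eq:direction}
\dot q=-\res(L_\nu X),\qquad\dot L=V^\nu(X).
\end{equation}
Since $R$ is skew-symmetric, so is $\langle X,V^\nu(Y)\rangle$, provided $X$ or $Y$ has compact support.

A \emph{residue functional} is a finite sum $F=\sum_{\alpha,k}\int\varphi_{\alpha,k}(x)\res_\alpha M^k\,dx$ with $k\in\mathbb{Z}$. We have $\delta F=\langle K,\delta M\rangle$, where $K$ is a sum of terms $\pm M^i\varphi_{\alpha,k}M^j$. By \eqref{eq:Q}, $\delta F=\langle dF,\delta L\rangle$ with
\begin{equation}\label{eq:gradient}
dF=-M^m\,\Q^{-1}(K)\,M^m,\qquad [L,dF]=[M,K]=\sum_k[M^k,\varphi_{\alpha,k}]\quad\text{on }\partial D_\alpha.
\end{equation}
In particular $dF$ is local and $\res[L,dF]=0$.

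\begin{prop}\label{prop:jacobi}
Let $F_1,F_2,F_3$ be residue functionals with compactly supported coefficients, and let $X_i=dF_i$. Then $\langle X_2,V^\nu(X_3)\rangle$ is gauge invariant, and
\[
\sum_{\mathrm{cyc}}\partial^\nu_{X_1}\langle X_2,V^\nu(X_3)\rangle=0.
\]
\end{prop}

\begin{proof}
A gauge transformation acts on $M$, $X_i$ and $V^\nu(X_i)$ by $\eps^{-1}[f,\cdot\,]$, and $\res[f,\cdot\,]=0$. This proves the first claim.

In the cyclic sum, the terms in which the $X_i$ are differentiated cancel, by skew-symmetry and by the symmetry of the Hessians of the $F_i$. So we may keep the $X_i$ fixed. Put $A_i=L_\nu X_i$ and $B_i=X_iL_\nu$. Then $\res A_i=\res B_i$ and
\[
\eps\langle X_2,V^\nu(X_3)\rangle=\langle A_2,RA_3\rangle-\langle B_2,RB_3\rangle.
\]
Apply $\eps\partial_{X_1}^\nu$, using \eqref{eq:V} for the variation of $L$ and \eqref{eq:dynamical} for the variation of $R$. With the notation $e_{ijk}=\int\res\big(L_\nu\,RB_i\,X_j\,RA_k\big)dx$, the terms containing both an $RA$ and an $RB$ are $-e_{123}+e_{132}-e_{321}+e_{231}$. Their cyclic sum is zero. The cyclic sum of the other terms is $\Phi(A_1,A_2,A_3)-\Phi(B_1,B_2,B_3)$, where
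\[
\Phi(A_1,A_2,A_3)=\sum_{\mathrm{cyc}}\Big(\langle A_1,[RA_2,RA_3]\rangle-\tr\big((\res A_1)\,[A_{2-},A_{3-}]\big)\Big).
\]

We claim that $\Phi(A_1,A_2,A_3)=-\frac14\langle A_1,[A_2,A_3]\rangle$; this is the dynamical Yang--Baxter equation. By trilinearity we may assume that each $A_i$ lies in $\g_+$ or in $\g_-$. If all lie in $\g_+$, both sides vanish. If both summands of $\g$ occur, the first part of $\Phi$ is $-\frac14\langle A_1,[A_2,A_3]\rangle$ and the second part vanishes. If all lie in $\g_-$, the first part is $\frac34\langle A_1,[A_2,A_3]\rangle$, and the second is $-\langle A_1,[A_2,A_3]\rangle$ by \eqref{eq:cubic}. This proves the claim. Finally, $\langle A_1,[A_2,A_3]\rangle=\langle B_1,[B_2,B_3]\rangle$ by cyclicity.
\end{proof}

\subsection{Reduction to Lax operators}
Let $L$ be a Lax operator again. We call $X\in\g$ \emph{admissible} if
\[
\res[L,X]=0\qquad\text{and}\qquad[L,X]_+\in\Q(\g_+).
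\]
The second condition is empty at a simple pole. Neither condition involves $\nu$, and this is why the reduced brackets will form a pencil.

\begin{lemma}\label{lem:admissible}
If $X$ is admissible, the pair \eqref{eq:direction} is tangent for every $\nu$.
\end{lemma}

\begin{proof}
By \eqref{eq:Vminus}, $V^\nu(X)$ is a symbol on $\Omega$. Both $L$ and $[L,X]_-$ are fixed by $\T$, so $\eps(\T-1)V^\nu(X)=[L,\res(L_\nu X)]$. This is the first condition in \eqref{eq:tangent}. For the second we use \eqref{eq:Vplus}. The term $[(L_\nu X)_+,L]$ corresponds to the variation $[(L_\nu X)_+,M]\in\g_+$ of $M$. If $[L,X]_+=\Q(K)$ with $K\in\g_+$, the other term is $L\,\Q\big((1-\nu M^m)KM^m\big)L$.
\end{proof}

For $\xi(x)\in\mathbb{C}^N$ of compact support and arbitrary functions $\gamma_{\alpha,k}(x)$, consider the residue functionals
\[
F_\xi=\int\xi\cdot w\,dx,\qquad C_\gamma=\sum_\alpha\sum_{k=1}^{m_\alpha-1}\int\gamma_{\alpha,k}\res_\alpha M^k\,dx,
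\]
with $w$ as in \eqref{eq:w}. The densities of $C_\gamma$ vanish on Lax operators, and so do their derivatives along tangent pairs.

\begin{lemma}\label{lem:lift}
There is $\gamma$, unique up to additive constants, such that $X_\xi=dF_\xi+dC_\gamma$ is admissible. The quantities $\gamma_x$, $(L_\nu X_\xi)_-$, $\res(L_\nu X_\xi)$ and $V^\nu(X_\xi)$ do not depend on these constants, are local, and are linear in $\xi$. Moreover, $[L,X_\xi]_-=[L,dF_\xi]_-$.
\end{lemma}

\begin{proof}
By \eqref{eq:gradient}, the symbol $[L,dC_\gamma]$ lies in $\g_+$ and depends on $\gamma$ only through $\gamma_x$. On $D_\alpha$ we have
\[
\eps^{-1}[L,dC_\gamma]=\sum_{k=1}^{m_\alpha-1}(\gamma_{\alpha,k})_x\,\partial_z\kappa^k+O(\eps),\qquad \Q(K)=m_\alpha\kappa^{m_\alpha-1}K+O(\eps).
\]
The functions $\partial_z\kappa^k$ in this sum are a basis of the holomorphic functions on $D_\alpha$ modulo $\kappa^{m_\alpha-1}$. So the equation
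\[
\eps^{-1}[L,dF_\xi]_++\eps^{-1}[L,dC_\gamma]=\Q(K),\qquad K\in\g_+,
\]
determines $\gamma_x$ and $K$ order by order in $\eps$, by local formulas.

If $\gamma$ is constant, $dC_\gamma$ is a linear combination of the $M^{m+k}$ with $k\geq1$, so $L_\nu\,dC_\gamma\in\g_+$. Thus $(L_\nu\,dC_\gamma)_-$ and $\res(L_\nu\,dC_\gamma)$ are differential operators in $\gamma$ that annihilate constants, and they depend only on $\gamma_x$. The assertion about $V^\nu$ follows from \eqref{eq:Vminus}.
\end{proof}

We define $P^\nu=P_2-\nu P_1$, in the variables $w$, by
\begin{equation}\label{eq:pencil}
P^\nu\xi=\partial^\nu_{X_\xi}w.
\end{equation}
By Lemma~\ref{lem:lift} this is a matrix differential operator. It has total degree one, because all our operations preserve the degree, apart from the division by $\eps$ in the definition of $V^\nu$.

\begin{prop}\label{prop:pencil}
The pair $(P_1,P_2)$ is a Poisson pencil. If $X$ is any admissible symbol of compact support, and $\xi$ is defined by $\langle X,L'(\dot u)\rangle=\int\xi\cdot\dot w\,dx$, then $P^\nu\xi=\partial_X^\nu w$.
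\end{prop}

\begin{proof}
We omit $\nu$. Fix the fields $u(x)$ and three covectors $\xi_1,\xi_2,\xi_3$ of compact support. Let $\gamma_i$ correspond to $\xi_i$, normalized to vanish for $x\ll0$. We must check skew-symmetry and the Jacobi identity for the functionals $F_{\xi_i}$ at $u$.

We may assume that the $\gamma_i$ have compact support. Indeed, the expressions that should vanish are integrals of local densities, multilinear in two or three of the $\xi_i$. So we may alter $u$ outside an interval containing the supports to make it periodic, with a period $\ell$ larger than that interval. Replacing $\xi_i(x)$ by $\xi_i(x)-\xi_i(x-i\ell)$ for $i=1,2,3$ then leaves these expressions unchanged, and it achieves $\int(\gamma_i)_x\,dx=0$.

Put $G_i=F_{\xi_i}+C_{\gamma_i}$, with the $\gamma_i$ now kept fixed. At $u$ the gradients $dG_i$ are admissible. Since $dC_{\gamma_2}$ annihilates tangent pairs, we have $\int\xi_2\cdot P\xi_3\,dx=\langle dG_2,V(dG_3)\rangle$ at $u$, and this is skew-symmetric.

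At nearby fields $\tilde u$, the admissible symbol of $\xi_3$ is $dG_3+dC_\beta$, where $\beta$ depends on $\tilde u$ and vanishes for $\tilde u=u$. Hence at $\tilde u$
\[
\int\xi_2\cdot P\xi_3\,dx-\langle dG_2,V(dG_3)\rangle=-\langle dC_\beta,V(dG_2)\rangle=-\sum_{\alpha,k}\int\beta_{\alpha,k}\;\partial_{dG_2}\big(\res_\alpha M^k\big)\,dx.
\]
Both factors in the last integrand vanish at $\tilde u=u$. So the two functionals on the left have the same first derivatives at $u$. By Lemmas~\ref{lem:tangent} and~\ref{lem:admissible}, the derivative of a gauge invariant functional along $\dot w=P\xi_1$ is $\partial_{dG_1}$. The Jacobi identity now follows from Proposition~\ref{prop:jacobi}.

For the last claim, note that $X$ annihilates gauge transformations, since $\res[L,X]=0$. For any $\zeta$ of compact support we therefore get
\[
\int\zeta\cdot\partial_Xw\,dx=\langle X_\zeta,V(X)\rangle=-\langle X,V(X_\zeta)\rangle=-\int\xi\cdot P\zeta\,dx=\int\zeta\cdot P\xi\,dx.\qedhere
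\]
\end{proof}

\subsection{The dispersion relation}
For small $p$, the function $\Delta(z,p)=(\lambda(z+p)-\lambda(z))/p$ has a simple zero $z_i(p)=z_i-p/2+O(p^2)$ near each critical point.

\begin{prop}\label{prop:dispersion}
The pencil \eqref{eq:pencil} is semisimple, with canonical coordinates $u^i$ and with $f^i=\lambda''(z_i)$. The roots \eqref{eq:central} are $\nu_i(p)=\lambda(z_i(p))$, and all central invariants are equal to $1/24$.
\end{prop}

\begin{proof}
Let the fields be constant, so that $L=\lambda$ and $\T$ is the plain shift. We use symbols $X(z,p)\varphi$, where $\varphi(x)$ has compact support and $p=\eps\partial_x$ acts on it. Left and right multiplication by $L$ multiply $X$ by $\lambda(z+p)$ and $\lambda(z)$, respectively. So $[L,X]=p\Delta X$.

Choose an elliptic function $X^i(z,p)$, holomorphic in $p$, with a simple pole of residue $-1$ at $z_i(p)$ and no other pole except $s_1$, such that
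\begin{equation}\label{eq:means}
(X^i)_{[0]}=(\lambda X^i)_{[0]}=(\Delta X^i)_{[0]}=0.
\end{equation}
This is possible for the following reason. The complement of $\Gamma$ in the elliptic curve is connected. By Runge's theorem, the elliptic functions with no pole except $s_1$ are therefore dense among the functions holomorphic near $\Gamma$. Since $1,\lambda,\lambda_z$ are linearly independent, the three linear forms in \eqref{eq:means} are independent on such elliptic functions at $p=0$, and hence for small $p$.

Put $\nu_i(p)=\lambda(z_i(p))$. The functions $\Delta X^i$ and $(\lambda-\nu_i(p))X^i$ are elliptic, holomorphic on $\Omega$ and of mean zero. By \eqref{eq:cauchy} their total residue is zero, so they belong to $\g_-$. Thus $X^i\varphi$ is admissible, and \eqref{eq:Vplus} gives
\begin{equation}\label{eq:eigen}
\eps V^\nu(X^i\varphi)=-(\nu_i(p)-\nu)\,p\,\Delta\,(X^i)_+\,\varphi.
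\end{equation}

We identify the covector and the vector in \eqref{eq:eigen} at $p=0$. For a tangent vector $(\dot\tau,\dot\lambda)$ to $U$, the residue theorem on $\Omega$ gives
\[
\res(X^i\dot\lambda)-\dot\lambda(z_i)=-\dot\tau\,(\lambda_zX^i)_{[0]}=0.
\]
So $X^i\varphi$ represents a covector $\xi^i(p)\varphi$ with $\xi^i(0)=du^i$. Next, $(X^i)_+=X^i-(X^i)_-$ is meromorphic on $\Sigma$, and at $p=0$ its only pole is $z_i$, with residue $-1$. The value of $-\lambda_z(X^i)_+$ at $z_j$ is therefore $\lambda''(z_i)\delta_{ij}$. By Proposition~\ref{prop:pencil}, equation \eqref{eq:eigen} becomes
\[
\big(\sigma_2(p)-\nu\sigma_1(p)\big)\,\xi^i(p)=(\nu_i(p)-\nu)\,p\,\Big(\lambda''(z_i)\frac{\partial}{\partial u^i}+O(p)\Big),
\]
where the last factor does not depend on $\nu$. This gives both metrics and all the roots. Finally, $\nu_i(p)=u^i+\lambda''(z_i)p^2/8+O(p^3)$, so $c_i=1/24$ by \eqref{eq:central}.
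\end{proof}

\subsection{The Lax equations}
Let $M_\alpha^{k}\in\g$ be equal to $M^{k}$ on $\partial D_\alpha$ and to zero on the other circles. Put $m_0=1$. For $k\geq1$ and $1\leq\alpha\leq n$ define
\begin{align*}
B_{\alpha,k}&=(M_\alpha^{-k})_-,& h_{\alpha,k}&=\res M_\alpha^{-k},\\
B_{0,k}&=\sum_{j\neq0}\frac{(L^k)_{[j]}}{1-\Theta_j}\,\Lambda^j,& h_{0,k}&=(L^k)_{[0]}.
\end{align*}
Thus $B_{0,k}$ is a symbol on $\Sigma$ with $\T B_{0,k}-B_{0,k}=h_{0,k}-L^k$. For $0\leq\alpha\leq n$ consider the equations
\begin{equation}\label{eq:flows}
\eps\frac{\partial L}{\partial t_{\alpha,k}}=[B_{\alpha,k},L],\qquad\frac{\partial q}{\partial t_{\alpha,k}}=h_{\alpha,k},
\end{equation}
taken modulo gauge transformations. The right-hand sides define tangent pairs. For $\alpha=0$ this is immediate, and for $\alpha\geq1$ it follows from $[B_{\alpha,k},L]=-[(M_\alpha^{-k})_+,L]$. By Lemma~\ref{lem:tangent}, the equations \eqref{eq:flows} are therefore local evolutionary equations for the fields.

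\begin{theorem}\label{thm:main}
For all $m_1,\dots,m_n$ and every Lax operator, a Miura transformation on $U$ takes the pencil \eqref{eq:pencil} to the Dubrovin--Zhang pencil of the Frobenius manifold $\mathcal{H}$. The flows \eqref{eq:flows} are bihamiltonian,
\begin{equation}\label{eq:biham}
\frac{\partial w}{\partial t_{\alpha,k}}=-P_2\frac{\delta H_{\alpha,k}}{\delta w}=-P_1\frac{\delta H_{\alpha,k+m_\alpha}}{\delta w},\qquad H_{\alpha,k}=\frac{m_\alpha}{k}\int h_{\alpha,k}\,dx,
\end{equation}
and the same transformation takes them to constant linear combinations of flows of the Dubrovin--Zhang hierarchy.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:dispersion}, formula \eqref{eq:metric} and Proposition~\ref{prop:LWZ}, the two pencils have the same limit at $\eps=0$ and the same central invariants. So the first claim follows from Proposition~\ref{prop:DLZ}.

To prove \eqref{eq:biham}, take $\xi$ of compact support and put $C=[L,dF_\xi]_-$. Then $\T C=C$ and $C_{[0]}=0$. By \eqref{eq:Vminus} and Lemma~\ref{lem:lift}, $\eps V^\nu(X_\xi)$ is the sum of $-L_\nu C$ and the commutator of $L$ with a symbol of compact support. The commutator does not contribute to the variation of $H_{\alpha,k}$. Hence
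\[
\eps\int\frac{\delta H_{\alpha,k}}{\delta w}\cdot P_2\xi\,dx=\eps\int\frac{\delta H_{\alpha,k+m_\alpha}}{\delta w}\cdot P_1\xi\,dx=
\begin{cases}-\langle M_\alpha^{-k},C\rangle,&\alpha\geq1,\\ -\tr(L^kC),&\alpha=0.\end{cases}
\]
For $\alpha\geq1$, by \eqref{eq:isotropic},
\[
-\langle M_\alpha^{-k},C\rangle=-\langle(M_\alpha^{-k})_+,[L,dF_\xi]\rangle=\langle dF_\xi,[B_{\alpha,k},L]\rangle.
\]
For $\alpha=0$, by \eqref{eq:cauchy} and since $B_{0,k}\in\g_+$,
\[
-\tr(L^kC)=\langle B_{0,k},C\rangle=\langle B_{0,k},[L,dF_\xi]\rangle=\langle dF_\xi,[B_{0,k},L]\rangle.
\]
In both cases the result is $\eps\int\xi\cdot\partial w/\partial t_{\alpha,k}\,dx$, and \eqref{eq:biham} follows by skew-symmetry.

At $\eps=0$ the $h_{\alpha,k}$ are constant multiples of the densities \eqref{eq:densities}. So the limits of our flows are constant linear combinations of flows of the principal hierarchy. The last claim now follows from the second part of Proposition~\ref{prop:DLZ}.
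\end{proof}

\subsection{Simple poles and the Calogero--Sutherland chain}
Assume that $m_1=\dots=m_n=1$. Then $\lambda$ is determined by $\tau$, by its mean $v$, by its poles $s_\alpha$ and by its residues $r_\alpha$, which satisfy $\sum_\alpha r_\alpha=0$. Introduce spin variables $a_\alpha(x),b_\alpha(x)$ by
\begin{equation}\label{eq:spins}
\tau=q_x,\qquad s_\alpha=\eps\,\partial_x\log a_\alpha,\qquad r_\alpha=a_\alpha b_\alpha,
\end{equation}
and put
\[
S(x,y)=\sum_{\alpha=1}^na_\alpha(x)b_\alpha(y)=\sum_{\alpha=1}^nr_\alpha(y)\exp\Big(-\frac1\eps\int_x^ys_\alpha\Big).
\]
The canonical equations of a functional $F$ are
\begin{equation}\label{eq:canonical}
\dot q=\frac{\delta F}{\delta v},\qquad\dot v=-\frac{\delta F}{\delta q},\qquad\eps\dot a_\alpha=-\frac{\delta F}{\delta b_\alpha},\qquad\eps\dot b_\alpha=\frac{\delta F}{\delta a_\alpha}.
\end{equation}
The constraint $S(x,x)=0$ generates the gauge transformations $a_\alpha\mapsto e^{f/\eps}a_\alpha$, $b_\alpha\mapsto e^{-f/\eps}b_\alpha$. Hamiltonian reduction gives a Poisson structure on the fields $\tau,v,s_\alpha-s_n,r_\alpha$ with $\alpha<n$, that is, on fields with values in $U$.

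\begin{theorem}\label{thm:chain}
The difference operator
\begin{equation}\label{eq:chainL}
L=v(x)+\sum_{j\neq0}\frac{S(x,x+j\eps)}{e^{(q(x)-q(x+j\eps))/\eps}-1}\,\Lambda^j
\end{equation}
is the expansion on $\Gamma$ of a Lax operator, and for this Lax operator $P_1$ is the reduction of \eqref{eq:canonical}. Consequently, up to a Miura transformation, the Dubrovin--Zhang hierarchy of the space of elliptic functions with $n$ simple poles contains the canonical flows of all the Hamiltonians $\frac1k\tr L^k$. The first nontrivial one is the Hamiltonian of the spin Calogero--Sutherland chain,
\begin{equation}\label{eq:chainH}
H_{0,2}=\int\Bigg[\frac{v^2}{2}-\sum_{j\geq1}\frac{S(x,x+j\eps)\,S(x+j\eps,x)}{4\sinh^2\big(\frac{q(x+j\eps)-q(x)}{2\eps}\big)}\Bigg]dx.
\end{equation}
\end{theorem}

\begin{proof}
Let $Y\in\g$ be equal to $(z-s_\alpha)^{-1}r_\alpha=a_\alpha z^{-1}b_\alpha$ on $\partial D_\alpha$, with the inverse and the products taken in the algebra of symbols. Put $L=v+Y_-$. Since $\res(Y\Lambda^{-j})=S(x,x+j\eps)$ and $\res Y=0$, formula \eqref{eq:explicit} gives \eqref{eq:chainL}, and $\T L=L$. On $D_\alpha$ the symbol $(z-s_\alpha)L$ is holomorphic, with nonvanishing leading term $(z-s_\alpha)\lambda$. Hence $L^{-1}\in\g_+$, and $L$ is a Lax operator. Squaring \eqref{eq:chainL} gives \eqref{eq:chainH}.

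It is enough to compare the two Poisson structures on the functionals $F=F_\xi$. We extend them off the constraint by the same formula $L=v+Y_-$. Let $X=dF$, which is admissible since all poles are simple. By \eqref{eq:isotropic} and \eqref{eq:dynamical},
\[
\delta F=\int\Big(\delta v\,\res X+\eps^{-1}\delta q\,[L,X_-]_{[0]}\Big)dx+\langle X_+,\delta Y\rangle.
\]
On $D_\alpha$, division with remainder gives functions $c_\alpha(x)$ and $c'_\alpha(x)$ with
\[
X_+\in c_\alpha+\g_+(z-s_\alpha),\qquad r_\alpha X_+\in c'_\alpha+(z-s_\alpha)\g_+.
\]
So $X_+Y\equiv c_\alpha Y$ and $YX_+\equiv(z-s_\alpha)^{-1}c'_\alpha$ modulo $\g_+$. Since $\delta Y=(\delta\log a_\alpha)Y+Y(\delta\log b_\alpha)$ on $\partial D_\alpha$, we obtain
\[
\langle X_+,\delta Y\rangle=\sum_\alpha\int\big(c'_\alpha\,\delta\log a_\alpha+c_\alpha r_\alpha\,\delta\log b_\alpha\big)dx.
\]
The equations \eqref{eq:canonical} therefore give
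\[
\dot q=\res X,\qquad\eps\dot v=-[L,X_-]_{[0]},\qquad\eps\dot Y\equiv-[X_+,Y]\pmod{\g_+}.
\]
They preserve the constraint, because $F$ is gauge invariant, so $(\dot q,\dot L)$ satisfies the first condition in \eqref{eq:tangent}.

On the other hand, $\eps V_1(X)=[X_+,L]+[L,X]_+=[L,X_-]-[L,X]_-$, and the pair $(-\res X,V_1(X))$ is tangent. It follows that $\dot L+V_1(X)$ is a symbol on $\Sigma$, is fixed by $\T$, and has mean zero. By \eqref{eq:iso} it vanishes. Thus $\dot w=-P_1\xi$, as required. The remaining claim follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
For $n=2$ put $r=r_1=-r_2$ and $s=s_1-s_2$. Then \eqref{eq:chainH} reads
\[
H_{0,2}=\int\Bigg[\frac{v^2}2+\sum_{j\geq1}r(x)\,r(x+j\eps)\,\frac{\sinh^2\big(\frac1{2\eps}\int_x^{x+j\eps}s\big)}{\sinh^2\big(\frac1{2\eps}\int_x^{x+j\eps}\tau\big)}\Bigg]dx,
\]
and the equations of motion are
\[
\tau_t=\partial_x\frac{\delta H_{0,2}}{\delta v},\qquad v_t=\partial_x\frac{\delta H_{0,2}}{\delta\tau},\qquad s_t=-\partial_x\frac{\delta H_{0,2}}{\delta r},\qquad r_t=-\partial_x\frac{\delta H_{0,2}}{\delta s}.
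\]
The sum over $j$ converges at every order in $\eps$, because $|\re s|<\re\tau$.
\end{remark}

\begin{remark}
The roots $\nu_i(p)$ are Miura invariants, so Proposition~\ref{prop:dispersion} computes them for the Dubrovin--Zhang pencil in all genera. For the Frobenius manifold of the Chazy equation we have $n=1$, $m_1=2$ and $\lambda=y_1+y_2^2\,\wp(z-s_1)$, with coordinates $y_1,y_2,\tau$. The roots are
\[
\nu_i(p)=y_1+y_2^2\,\wp\Big(\omega_i+\frac p2\Big),\qquad i=1,2,3,
\]
where the $\omega_i$ are the half-periods.
\end{remark}

\end{document}
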